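\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\sfk}{\mathsf k}
\newcommand{\bfG}{\mathbf G}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathbb O}
\newcommand{\CO}{\mathcal O}
\newcommand{\CD}{\mathcal D}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fc}{\mathfrak c}
\newcommand{\sg}{\mathsf g}
\newcommand{\sG}{\mathsf G}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\FT}{FT}

\title[Stable nilpotent orbital integrals]{Stable Nilpotent Orbital Integrals on Exceptional $p$-adic Groups}
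\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all stable linear combinations of nilpotent orbital integrals on a split exceptional $p$-adic Lie algebra, for $p$ large. They decompose according to geometric orbits, only special orbits occur, and they have an explicit basis indexed by unipotent character sheaves. The number attached to a special orbit is given by Lusztig's canonical quotient, as the conjectures of Assem and Kottwitz predict, apart from three orbits in $E_7$ and $E_8$ when $q\equiv3\pmod 4$. Together with Waldspurger's theorem for classical groups, this shows that for every split group the whole local expansion of a stable character is carried by special orbits.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Stable nilpotent distributions}
Let $\sfk$ be a finite extension of $\mathbb Q_p$ with residue field $\FF_q$. Let $\bfG$ be a split connected reductive group over $\sfk$, and write $G$ and $\fg$ for the $\sfk$-points of $\bfG$ and of its Lie algebra. We assume throughout that $p$ is sufficiently large for $\bfG$. Each nilpotent $G$-orbit $\CO\subset\fg$ carries an invariant measure $\mu_\CO$, and we write $\CD=\CD(G)$ for the span of these distributions. Near the identity, the character of an irreducible representation $X$ has the Harish-Chandra--Howe expansion \cite{HC}
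\begin{equation}\label{e:lce}
\Theta_X(\exp\gamma)=\sum_{\CO}c_\CO(X)\,\hat\mu_\CO(\gamma).
\end{equation}
The maximal orbits with $c_\CO(X)\ne0$ form the wavefront set of $X$.

Ciubotaru, Mason-Brown and Okada \cite{CMO1,CMO2} computed the geometric wavefront sets, and a refinement of them, for unipotent representations with real infinitesimal character. Their answer uses two notions from the theory of finite reductive groups: special orbits, and Lusztig's canonical quotient $\bar A(\OO)$ of the component group of a geometric orbit $\OO$. It has long been expected that these two notions govern the space $\CD$ itself, and hence every term of \eqref{e:lce}, through stability.

A distribution on $\fg$ is \emph{stable} if it vanishes on every function whose regular semisimple stable orbital integrals all vanish. Let $\CD^\st\subset\CD$ be the stable subspace. Let $\CD^\st(\OO)$ be its intersection with the span of the $\mu_\CO$, $\CO\subset\OO$. The conjectures of Assem and Kottwitz (see \cite{As,Ko2}) predict that $\CD^\st$ is the direct sum of the $\CD^\st(\OO)$ with $\OO$ special. They also predict that the rational orbits in a special $\OO$ fall into packets, according to their image in $H^1(\sfk,\bar A(\OO))$, with one stable distribution for each packet.

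Waldspurger classified the stable nilpotent distributions for unramified classical groups \cite{W2}, and DeBacker and Kazhdan did so for $G_2$ \cite{DK}. Kottwitz treated real groups \cite{Ko2}. Waldspurger's classification is a basic input in the recent work of Atobe and Ciubotaru on wavefront sets of Arthur packets \cite{AC}. To our knowledge the types $F_4$, $E_6$, $E_7$ and $E_8$ have remained open.

\subsection{Main results}
Call $A_4+A_1$ in $E_7$, and $A_4+A_1$ and $E_6(a_1)+A_1$ in $E_8$, the \emph{exceptional orbits}. They are the special orbits attached to the Weyl group representations of dimension $512$ and $4096$.

\begin{theorem}[See Theorem \ref{t:basis} below]\label{t:main}
Let $\bfG$ be split and simple of exceptional type.
\begin{enumerate}
\item We have $\CD^\st=\bigoplus_{\OO}\CD^\st(\OO)$, and $\CD^\st(\OO)\neq0$ if and only if $\OO$ is special.
\item If $\OO$ is special, then
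\[
\dim\CD^\st(\OO)=|H^1(\sfk,\bar A(\OO))|,
\]
unless $\OO$ is exceptional and $q\equiv3\pmod4$. In that case the dimension is $2$ rather than $4$.
\item The space $\CD^\st(\OO)$ has an explicit basis indexed by those unipotent character sheaves with unipotent support $\OO$ whose cuspidal local system is defined over $\FF_q$.
\end{enumerate}
\end{theorem}

The Galois action on $\bar A(\OO)$ is trivial here. This group is a symmetric group $S_n$ with $n\le5$, so $|H^1(\sfk,\bar A(\OO))|$ is the number of \'etale $\sfk$-algebras of degree $n$.

\begin{cor}\label{c:char}
Let $\bfG$ be any split group and let $\Theta$ be a stable virtual character of $G$, of arbitrary depth. Then $c_\CO(\Theta)=0$ unless $\CO$ lies in a special orbit. Moreover $\sum_{\CO\subset\OO}c_\CO(\Theta)\mu_\CO$ is stable for every $\OO$.
\end{cor}

\begin{cor}\label{c:single}
Every rational orbit in $F_4(a_3)$ or in $E_8(a_7)$ has a stable orbital integral.
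\end{cor}

Here is an outline of the proof. Following Barbasch--Moy \cite{BM} and DeBacker \cite{De1,De2}, we encode an element of $\CD$ as a family of functions on the finite Lie algebras attached to parahoric subgroups. The generalized Springer correspondence splits these families into blocks. The difficulty is to find the relative signs, at different parahorics, that make a family stable. We avoid computing any transfer factor. Instead we show that in each block the family of smallest support is stable, because its degree of homogeneity is too large for it to have a nonzero endoscopic transfer. We then obtain all other stable families from it by operators built from the Fourier transform. Their supports are controlled by Lusztig's theorem on unipotent support \cite{L3}, and by the theorem of Brunat, Dudas and Taylor on Kawanaka characters \cite{BDT}.

The method of combining the Fourier transform with semisimple descent is due to Waldspurger. He used it to study the functions that make up our blocks with $M_b=G$, and determined their stable subspace \cite{W4,W5}. For the principal block, the description of the stable families is essentially known from the stability of Deligne--Lusztig sums \cite{DR,KV}. The restrictions of character sheaves used in Section \ref{s:support} were also studied in \cite{L4}.

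We do not prove that the basis in Theorem \ref{t:main} can be rearranged so that each member is supported on a single packet, except where the dimension forces this, as in Corollary \ref{c:single}. Nor do we compute the endoscopic transfer of nilpotent distributions.

\section{Preliminaries}

Stable distributions are invariant under the adjoint group, so from now on $\bfG$ is adjoint. In this section it may be of any type unless we say otherwise. A Levi subgroup $L$ has connected split centre, so it surjects onto $L_{\mathrm{ad}}$, and we identify $\CD(L)$ with $\CD(L_{\mathrm{ad}})$. Put $W(L)=N_G(L)/L$.

\subsection{Homogeneity and transfer}
The \emph{degree} $d(\CO)$ of a nilpotent orbit is half its codimension in the nilpotent cone. A function on the regular set is \emph{homogeneous of degree $d$} if it is multiplied by $|t|^{2d}$ when its argument is multiplied by $t^2$. Let $D_G$ be the discriminant and $\Gamma_\CO$ the Shalika germ. Then $|D_G|^{1/2}\hat\mu_\CO$ and $|D_G|^{1/2}\Gamma_\CO$ are homogeneous of degree $d(\CO)$.

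Since $\bfG$ is split and adjoint, its elliptic endoscopic groups $H$ are split. Their duals are the semisimple centralizers in the dual group. We use the following results of Waldspurger and Ng\^o \cite{W1,W3,Ng}.
\begin{itemize}
\item[(W1)] The Fourier transform of a stable distribution is stable.
\item[(W2)] Every $f\in C_c^\infty(\fg)$ has a transfer $f^H\in C_c^\infty(\fh)$, satisfying
\[
|D_H(\gamma_H)|^{1/2}SO_{\gamma_H}(f^H)=\sum_\gamma\Delta(\gamma_H,\gamma)|D_G(\gamma)|^{1/2}O_\gamma(f).
\]
Transfer commutes with the Fourier transform up to a nonzero constant.
\end{itemize}
The transfer factor $\Delta$ is unchanged when both arguments are multiplied by the same square. These statements depend only on $\fh$, so we may replace $H$ by its adjoint group.

\subsection{Families}
For a face $c$ of the building, let $\fg_{c,0}\supset\fg_{c,0+}$ be the Moy--Prasad lattices. Let $\sG_c$ be the reductive quotient of the parahoric subgroup, and put $\sg_c=\fg_{c,0}/\fg_{c,0+}$. We regard a function on $\sg_c$ as a function on $\fg$ supported on $\fg_{c,0}$, and call it \emph{inflated}. Put $\fg_0=\bigcup_c\fg_{c,0}$ and $\fg_{0+}=\bigcup_c\fg_{c,0+}$. We normalize the Fourier transform so that it is unitary and $\fg_{c,0}$ is dual to $\fg_{c,0+}$. It then induces the unitary Fourier transform on each $\sg_c$.

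Fix an alcove. A face $c$ of it corresponds to a set $J_c$ of affine simple roots, and $\sG_c$ is the pseudo-Levi subgroup of $\bfG_{\FF_q}$ defined by $J_c$. We also write $\sG_J$ and $\sg_J$ when $J=J_c$. We identify the geometric nilpotent orbits over $\bar\FF_q$ and $\bar\sfk$. The \emph{saturation} of a nilpotent orbit of $\sG_c$ is the geometric $\bfG$-orbit containing it. Saturation is strictly increasing.

\begin{definition}
A \emph{family} is a $G$-equivariant collection $m=(m_c)$ of functions on the $\sg_c$, such that $m_{c'}$ is the Harish-Chandra restriction of $m_c$ whenever $c\subset\overline{c'}$. That is, $m_{c'}(x)=\sum_u m_c(x+u)$, where $u$ runs over the nilradical determined by $c'$. The family is \emph{nilpotent} if each $m_c$ is supported on nilpotent elements.
\end{definition}

An invariant distribution $D$ has a family, given by $m_c(x)=D(1_{x+\fg_{c,0+}})$. The family of $\hat D$ is then $\hat m=(\hat m_c)$. If $D$ is supported on $\fg_{0+}$, its family is nilpotent.

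We recall two results. First, for nilpotent $x\in\sg_c$ there is a unique nilpotent orbit $\mathcal L(c,x)$ of smallest dimension meeting $x+\fg_{c,0+}$. Every nilpotent orbit arises in this way, and $\mathcal L(c,x)$ lies in the saturation of $x$; see \cite{BM,De2,Ok}. Let $\mu=\sum c_\CO\mu_\CO$ have family $m$, and let $d$ be the least degree of an orbit with $c_\CO\neq0$. Then
\begin{equation}\label{e:lead}
m_c(x)=\begin{cases}
0&\text{if }d(\mathcal L(c,x))<d,\\
c_\CO\,\mu_\CO(x+\fg_{c,0+})&\text{if }\CO=\mathcal L(c,x)\text{ has degree }d,
\end{cases}
\end{equation}
and the volume in the second line is positive. In particular $m$ determines $\mu$.

Second, an invariant distribution $D$ supported on $\fg_{0+}$ agrees with a unique $\mu_D\in\CD$ on the space $\sum_cC_c(\fg/\fg_{c,0+})$ \cite[Theorem 2.1.5]{De1}. It follows that the Shalika expansion of an inflated function holds on all of $\fg_{0+}$.

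\begin{lemma}\label{l:homog}
If $D$ is stable and supported on $\fg_{0+}$, then the part of $\mu_D$ of each given degree is stable. In particular $\CD^\st$ is graded by degree.
\end{lemma}

\begin{proof}
Let $f$ have vanishing stable orbital integrals. Then so does $f_j=f(\varpi^{2j}\,\cdot)$, where $\varpi$ is a uniformizer. For large $j$ the function $f_j$ lies in $C_c(\fg/\fg_{c,0+})$. Writing $\mu_D=\sum c_\CO\mu_\CO$, we get
\[
0=D(f_j)=\sum_\CO q^{j\dim\CO}c_\CO\,\mu_\CO(f)\qquad(j\gg0).
\]
So the terms of each dimension sum to zero.
\end{proof}

An invariant function on $\sg_c$ is \emph{cuspidal} if its proper Harish-Chandra restrictions vanish. Every invariant function is uniquely a cuspidal function plus a sum of properly induced ones. A family is \emph{cuspidal} if it vanishes at all faces other than vertices. For any family $m$, the cuspidal parts at the vertices form a cuspidal family $m^0$. If $m$ is cuspidal, put
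\[
\Theta_m=\sum_{v}\vol(\fg_{v,0+})^{-1}m_v,
\]
the sum being over all vertices. On the regular elliptic set this sum is locally finite and defines a function $\theta_m$. It is the orbital integral of a function $f_m$, obtained by summing suitable multiples of the $m_v$ over representatives of the vertices. The non-elliptic orbital integrals of $f_m$ vanish, by the Selberg principle.

The next lemma holds, with the same proof, for any tame group with anisotropic centre.

\begin{lemma}\label{l:cusp}
Let $m$ be a cuspidal family.
\begin{enumerate}
\item Extend $\theta_m$ by zero off the elliptic set. The family of the resulting distribution has cuspidal part $m$. In particular $\theta_m=0$ only if $m=0$.
\item If $m$ is nilpotent, it is the family of some $\mu\in\CD$, and $\hat\mu=\theta_{\hat m}$ on the regular elliptic elements of $\fg_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a lattice in $\fg$, for all but finitely many vertices $v$ its image in $\sg_v$ contains the nilradical of a proper parabolic subalgebra. For the lattice $\fg_{c,0+}$ this holds for all $v\ne c$. By cuspidality, $\Theta_m$ is therefore a distribution with family $m$, and $\hat\Theta_m=\Theta_{\hat m}$. As $\hat\Theta_m$ is supported on $\fg_0$, the distribution $\Theta_m$ is a locally integrable function \cite{HC}. It equals $\theta_m$ on the elliptic set. A cuspidal inflated function has no non-elliptic orbital integrals, so it takes the same value on $\Theta_m$ and on the extension of $\theta_m$ by zero. This gives (1).

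For (2), take $\mu=\mu_{\Theta_m}$. The Fourier transform maps $C_c^\infty(\fg_0)$ into $\sum_cC_c(\fg/\fg_{c,0+})$, so $\hat\mu=\Theta_{\hat m}$ on $\fg_0$.
\end{proof}

Let $L$ be a Levi subgroup and $m$ a family. Each face of the reduced building of $L$ is the image of faces $c$ of the building of $G$ with $\sg_c$ equal to the corresponding finite Lie algebra of $L$. Harish-Chandra restriction does not depend on the parabolic \cite{Le}, so $m_c$ does not depend on the choice of such a $c$. This defines a $W(L)$-invariant family $r_Lm$ for $L$.

We write $\Ind_L:\CD(L)\to\CD(G)$ for parabolic induction, normalized to match induction of characters. It preserves stability. By the induced character formula, the Fourier transform of $\Ind_L\nu$ vanishes on the elements not conjugate into $\fl$. At a $G$-regular elliptic element $\gamma$ of $\fl$ it equals
\begin{equation}\label{e:vandijk}
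|D_G(\gamma)/D_L(\gamma)|^{-1/2}\sum_{w\in W(L)}\hat\nu(w\gamma).
\end{equation}

\begin{lemma}\label{l:decomp}
Taking the family is a bijection from $\CD$ onto the space of nilpotent families. Under this identification,
\[
m=\sum_L|W(L)|^{-1}\Ind_L\big((r_Lm)^0\big),
\]
where $L$ runs over the conjugacy classes of Levi subgroups.
\end{lemma}

\begin{proof}
The right side is in $\CD$ by Lemma \ref{l:cusp}(2), so it is enough to prove the formula. Let $P$ be a parabolic subgroup with Levi factor $L$, and let $n$ be a cuspidal nilpotent family for $L$. By the Mackey formula, the value of $\Ind_Ln$ at a face $c$ is a sum over $g\in P\backslash G/G_{c,0}$ of Harish-Chandra inductions of the functions $n_{gc}$. Let $L_c$ be the Levi subgroup whose roots span the same space as those of $\sG_c$. Since $n$ is cuspidal, a term can have nonzero cuspidal part only if $g$ conjugates $L_c$ to $L$. For $L=L_c$ these terms are indexed by $W(L)$, and their sum is $\sum_w(wn)_c$.

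Hence the two sides of the formula have the same cuspidal part at every face. A family with all cuspidal parts zero vanishes, by descending induction on the dimension of the face.
\end{proof}

From now on we identify $\CD$ with the space of nilpotent families.

\subsection{Blocks}\label{ss:blocks}
We recall the generalized Springer correspondence; see \cite{L1}, \cite[\S24]{L2} and \cite{Le}. Consider pairs $b=(J,\iota)$, where $J$ is of the form $J_c$ and $\iota$ is a cuspidal local system on a nilpotent orbit of $\sg_J$, equivariant for $\sG_J$. We call $b$ a \emph{block}, and we say it is \emph{rational} if $\iota$ is Frobenius stable. We attach to $b$:
\begin{itemize}
\item the Levi subgroup $M_b$ of $G$ whose roots span the same space as $J$, and its semisimple rank $r_b=|J|$;
\item the saturation $\OO_b$ of the support of $\iota$, and its degree $d_b$;
\item for each face $c$ with $J\subset J_c$, the group $W_{b,c}=N_{\sG_c}(\sG_J)/\sG_J\subset W(M_b)$.
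\end{itemize}
The \emph{principal} block has $J=\emptyset$, and its $d_b$ is the number of positive roots.

The space of invariant functions on the nilpotent elements of $\sg_c$ is a direct sum over the rational blocks with $J\subset J_c$. Two summands are orthogonal unless their local systems are dual. The summand for $b$ has a basis of generalized Green functions $Q_{b,w}$, indexed by the classes of $w\in W_{b,c}$. Up to a scalar, $Q_{b,w}$ is the Deligne--Lusztig induction of $\delta_0\otimes\iota_w$ from a twisted Levi subalgebra. Here $\delta_0$ is the delta function of the centre $\fz_w$ of that subalgebra, and $\iota_w$ is the characteristic function of $\iota$ on its derived algebra.

A second basis consists of the characteristic functions of intersection complexes,
\[
X_{b,E'}=|W_{b,c}|^{-1}\sum_wE'(w)Q_{b,w},\qquad E'\in\Irr W_{b,c}.
\]
The function $X_{b,E'}$ is supported on the closure of a geometric orbit $\OO_{b,E'}$ of $\sG_c$. The map $E'\mapsto\OO_{b,E'}$ does not depend on $q$. The $X_{b,E'}$ attached to a given orbit, taken over all blocks, restrict to a basis of the invariant functions on that orbit.

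We choose signs so that the trivial character corresponds to the orbit through the support of $\iota$. This orbit is strictly smaller than every other $\OO_{b,E'}$ in the block. We call $X_{b,1}$ \emph{minimal}. Harish-Chandra restriction corresponds to restriction of characters, so it takes minimal functions to multiples of minimal functions.

The following lists come from Lusztig's classification of cuspidal local systems \cite{L1,L2}. There are no non-principal blocks in type $A$. Table \ref{tab:degrees} gives $(r_b,d_b)$ for all non-principal blocks of the other adjoint groups that we will meet. In the classical rows the orbits $\OO_b$ are $(3,1^{2n-2})$ in $B_n$; $(2^2,1^{2n-4})$ and $(4,2^2)$ in $C_n$; and $(3^2,1^{2n-6})$ and $(7,5,3,1)$ in $D_n$. For a product of groups, the $r_b$ and $d_b$ add.

\begin{table}[ht]
\begin{tabular}{|l|l||l|l|}
\hline
$B_2$&$(2,1)$&$G_2$&$(2,1)$\\
$B_3$, $C_3$&$(2,4)$&$F_4$&$(2,13),(4,4)$\\
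$C_4$&$(2,9),(4,3)$&$E_6$&$(4,15),(6,7)$\\
$D_n$, $4\le n\le7$&$(4,n^2-5n+7)$&$E_7$&$(4,30),(6,16),(7,11)$\\
$D_8$&$(4,31),(8,6)$&$E_8$&$(4,63),(6,37),(7,26),(8,16)$\\
\hline
\end{tabular}
\smallskip
\caption{The pairs $(r_b,d_b)$ for non-principal blocks}\label{tab:degrees}
\end{table}

For exceptional $\bfG$ the non-principal blocks are listed in Table \ref{tab:blocks}. There $n_b$ is the order of the central character of $\iota$, with one entry for each block. The block $b$ is rational if and only if $q\equiv1\pmod{n_b}$. In the first four rows, $J$ consists of the affine simple roots whose mark is not divisible by $n_b$. In those rows $J$ is a product of factors of type $A$, and $\iota$ lives on the regular orbit.

\begin{table}[ht]
\begin{tabular}{|l|l|l|l|}
\hline
$\bfG$&$M_b$&$\OO_b$&$n_b$\\
\hline
$F_4$&$B_2$&$\tilde A_1$&$2$\\
$E_6,E_7,E_8$&$D_4$&$A_2$&$2$\\
$E_6,E_7,E_8$&$E_6$&$D_4(a_1)$&$3,3$\\
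$E_7,E_8$&$E_7$&$A_4+A_1$&$4,4$\\
$G_2$&$G_2$&$G_2(a_1)$&$1,2,3,3$\\
$F_4$&$F_4$&$F_4(a_3)$&$1,1,2,3,3,4,4$\\
$E_8$&$E_8$&$E_8(a_7)$&$1,1,2,3,3,4,4,5,5,5,5,6,6$\\
\hline
\end{tabular}
\smallskip
\caption{Non-principal blocks in exceptional types}\label{tab:blocks}
\end{table}

\begin{definition}
A nilpotent family $m$ is \emph{minimal} if every $m_c$ is a linear combination of minimal functions.
\end{definition}

\begin{lemma}\label{l:sigma}
Let $\bfG$ be exceptional and $b=(J,\iota)$ a rational block. There is a minimal family $\sigma_b$ whose value at a face $c$ of the alcove is a nonzero multiple of $X_{b,1}$ if $J\subset J_c$, and zero otherwise.
\end{lemma}

\begin{proof}
Scale each $X_{b,1}$ so that it restricts to a fixed characteristic function of $\iota$ on $\sg_J$. This gives a compatible collection on the alcove. It remains to check invariance under the stabilizer of the alcove, which is an issue only for non-principal blocks of $E_6$ and $E_7$.

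The stabilizer preserves $J$ and $\iota$, so it acts on the collection by scalars. Choose generators $e_i$ of the affine simple root spaces, and let $h_i$ be the marks. The monomial $\prod a_i^{h_i}$ is the value of an invariant polynomial at $\sum a_ie_i$, and the adjoint torus over $\FF_q$ acts transitively on its nonzero fibres. So every element of the stabilizer can be multiplied by an element of the Iwahori subgroup so as to permute the $e_i$. It then fixes $\sum_{i\in J}e_i$. The characteristic function of $\iota$ is nonzero at this point, so the scalar is $1$.
\end{proof}

\subsection{Unipotent character sheaves}\label{ss:sheaves}
Let $\bfG$ be exceptional, and view it over $\bar\FF_q$. Choose an isomorphism $\mathbb Z_{(p)}/\mathbb Z\cong\bar\FF_q^\times$. A point $y$ of the closed alcove with coordinates in $\mathbb Z_{(p)}$ then defines an element $s_y$ of the maximal torus. Its connected centralizer is $\sG_c$, where $c$ is the face containing $y$. Every semisimple element is conjugate to some $s_y$.

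We use the following facts from Lusztig's classification \cite{L2}. For each block $b=(J,\iota)$ there is a unique unipotent cuspidal character sheaf on $M_b$ that restricts to $\iota$ at the elements $s_yv$, with $y$ in the face $J$ and $v\in\sG_J$ unipotent. This is a bijection between blocks and cuspidal data of unipotent character sheaves. The series attached to $b$ is indexed by $\Irr W(M_b)$.

Each unipotent character sheaf has a \emph{unipotent support}, which is a special orbit \cite[\S10]{L3}. The sheaves with unipotent support $\OO$ form a Lusztig family, with group $\bar A(\OO)$. By the tables (see also \cite[\S\S13.2, 13.9]{Ca}), the series attached to $b$ has a member with unipotent support $\OO_b$, indexed by a linear character. We twist the indexing by that character, so that this member corresponds to the trivial character. We write $A(b,E)$ for the sheaf indexed by $E\in\Irr W(M_b)$, and $\OO(b,E)$ for its unipotent support. Thus $\OO(b,1)=\OO_b$.

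\section{Computation of stable distributions}

We will build stable distributions from the families $\sigma_b$ and the characters of $W(M_b)$. Their supports are given by the following statement about Weyl groups, which does not involve $q$. For a geometric orbit $\OO$, let $\Lambda_b(\OO)$ be the set of pairs $(c,E')$, with $c$ a face of the alcove, $J\subset J_c$ and $E'\in\Irr W_{b,c}$, such that $\OO_{b,E'}$ has saturation $\OO$. Write $[E:E']$ for the multiplicity of $E'$ in the restriction of $E$ to $W_{b,c}$.

\begin{theorem}\label{t:support}
Let $\bfG$ be exceptional and let $b$ be a block.
\begin{enumerate}
\item If $(c,E')\in\Lambda_b(\OO)$ and $[E:E']\ne0$, then $\OO=\OO(b,E)$ or $\dim\OO<\dim\OO(b,E)$.
\item For each $\OO$, the vectors $\big([E:E']\big)_{(c,E')\in\Lambda_b(\OO)}$, for the $E$ with $\OO(b,E)=\OO$, are linearly independent.
\end{enumerate}
\end{theorem}

We prove Theorem \ref{t:support} in Section \ref{s:support}.

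\subsection{Operators preserving stability}
In this subsection $\bfG$ is any split adjoint group. A \emph{type} is a Weyl group orbit of pairs $(M,w)$, with $M$ a Levi subgroup containing the split maximal torus and $w\in W(M)$. It is \emph{elliptic} if $w$ fixes no nonzero vector in the centre of the Lie algebra of $M$. We say that $Q_{b,w}$ has type $(M_b,w)$. At a vertex, $Q_{b,w}$ is cuspidal if its type is elliptic, and is properly induced otherwise. Elliptic types occur only at vertices.

Let $\fc$ be the quotient of the split Cartan subalgebra by the Weyl group. Each $\sg_c$ maps to $\fc(\FF_q)$. A function $\varphi$ on $\fc(\FF_q)$ therefore defines a locally constant, stably invariant function on $\fg$, supported on $\fg_0$. We use the same letter for multiplication by it. The characteristic function $1_0$ of the origin gives that of $\fg_{0+}$. Put
\[
K_\varphi=1_0\circ\FT^{-1}\circ\,\varphi\circ\FT .
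\]
This operator acts compatibly on distributions and on families. It also acts on test functions.

\begin{lemma}\label{l:types}
\begin{enumerate}
\item $K_\varphi$ multiplies $Q_{b,w}$ by the average of $\varphi$ over $\fz_w$. In particular $K_{1_0}$ multiplies the block $b$ by $q^{\,r_b-\operatorname{rank}\bfG}$.
\item Taking the component of a given type at every face is a projection $P_{M,w}$ of $\CD$, and it preserves $\CD^\st$. The map $m\mapsto m^0$ also preserves $\CD^\st$.
\item The map $m\mapsto1_0\hat m$ is an automorphism of $\CD$. It preserves types, and it maps $\CD^\st$ onto itself.
\end{enumerate}
\end{lemma}

\begin{proof}
Deligne--Lusztig induction commutes with multiplication by $\varphi$, by its character formula. It commutes with the Fourier transform up to a scalar \cite[\S6.2]{Le}. The function $\iota_w$ is supported on nilpotent elements and is an eigenfunction of the Fourier transform. So (1) reduces to the identity
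\[
\FT^{-1}(\varphi\,\hat\delta_0)(0)=|\fz_w|^{-1}\sum_{z\in\fz_w}\varphi(z)
\]
on $\fz_w$. The same argument shows that $1_0\hat Q_{b,w}$ is a nonzero multiple of $Q_{b,w}$. By (W1) and Lemma \ref{l:homog}, both $K_\varphi$ and $1_0\circ\FT$ preserve $\CD^\st$. This gives (3).

Since $q$ is large, $\fz_w$ contains a point whose stabilizer in the Weyl group is the Weyl group of $M$. Call such a point \emph{generic}. Its image in $\fc(\FF_q)$ determines the type $(M,w)$, and is not in the image of the centre attached to any other type of the same or smaller dimension. So distinct types give distinct systems of eigenvalues in (1). Hence each $P_{M,w}$ is a polynomial in the $K_\varphi$. Finally, $m^0$ is the sum of the $P_{M,w}m$ over the elliptic types.
\end{proof}

\subsection{Minimal families are stable}

\begin{prop}\label{p:minimal}
If $\bfG$ is exceptional, then every minimal family is stable.
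\end{prop}

\begin{proof}
The map $r_L$ sends minimal families to minimal families, and $\Ind_L$ preserves stability. By Lemma \ref{l:decomp}, it is enough to show that $m^0$ is stable whenever $m$ is a minimal family for the adjoint quotient of a Levi subgroup. Taking tensor products, we may treat the simple factors separately. So let $\bfG$ now be simple, of type $A$, $B_2$, $B_3$, $C_3$, $D_4,\dots,D_7$, or exceptional. We may assume that all blocks occurring in $m$ have the same $r_b=r$. By Table \ref{tab:degrees} they have the same $d_b=d$.

Put $n=1_0\widehat{m^0}$ and $f=f_n$. We will show that $f$ has zero transfer to every elliptic endoscopic group $H\ne\bfG$.

\emph{Step 1: degrees on $G$.} By \eqref{e:lead}, the distribution $\mu$ with family $m$ involves only orbits of degree at least $d$. The terms with $L\neq G$ in Lemma \ref{l:decomp} have Fourier transforms that vanish on the elliptic set. So Lemma \ref{l:cusp}(2) gives $\theta_n=\hat\mu$ on the regular elliptic elements of $\fg_{0+}$. All other regular orbital integrals of $f$ vanish. By (W2), the function
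\[
S(\gamma_H)=|D_H(\gamma_H)|^{1/2}SO_{\gamma_H}(f^H)
\]
vanishes outside $\fh_{0+}$. On $\fh_{0+}$ it is a finite sum of homogeneous functions of degrees at least $d$.

\emph{Step 2: a convenient transfer.} An element of $\CD(H)$ is determined by its family. So there is a sum $f'$ of inflated invariant functions with nilpotent support on which all nilpotent orbital integrals take the same values as on $f^H$. Then $f'$ and $f^H$ have the same Shalika expansion. That of $f'$ is valid on all of $\fh_{0+}$, and the orbital integrals of $f'$ vanish elsewhere. By Step 1, $f'$ is also a transfer of $f$.

By (W2), transfer commutes with $K_{1_0}$. The groups $H$ and $\bfG$ have the same rank, and $f$ lies in blocks with $r_b=r$. By Lemma \ref{l:types}(1), we may replace $f'$ by its component in the blocks $b'$ of $H$ with $r_{b'}=r$.

\emph{Step 3: degrees on $H$.} Suppose that $\mu_\CO(f')\neq0$ for a nilpotent orbit $\CO$ of $H$. Then at some face the family of $\mu_\CO$ has a nonzero component in a block $b'$ with $r_{b'}=r$. So it is nonzero on some orbit $\OO_{b',E'}$, whose saturation has degree at most $d_{b'}$. By \eqref{e:lead}, $d(\CO)\le d_{b'}$. The Shalika expansion of $f'$ now shows that every degree occurring in $S$ is at most the largest of these $d_{b'}$.

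It remains to check that $d_{b'}<d$ whenever $r_{b'}=r$. For $r=0$ this says that $H$ has fewer roots than $\bfG$. The groups $H\neq\bfG$ that have a non-principal block are the following, with the pairs $(r_{b'},d_{b'})$ read from Table \ref{tab:degrees}.
\[
\begin{array}{l|l}
\bfG&H\text{ and }(r_{b'},d_{b'})\\ \hline
B_3&B_2\times A_1:(2,2)\\
D_6&D_4\times D_2:(4,5)\\
D_7&D_4\times D_3:(4,9);\quad D_5\times D_2:(4,9)\\
F_4&C_4:(2,9),(4,3);\quad B_3\times A_1:(2,5)\\
E_7&D_6\times A_1:(4,14)\\
E_8&E_7\times A_1:(4,31),(6,17),(7,12);\quad D_8:(4,31),(8,6);\\
&E_6\times A_2:(4,18),(6,10);\quad D_5\times A_3:(4,13)
\end{array}
\]
In each case $d_{b'}$ is less than the corresponding entry for $\bfG$ in Table \ref{tab:degrees}. Comparing with Step 1, we get $S=0$.

Thus all $\kappa$-orbital integrals of $f$ with $\kappa\neq1$ vanish on the elliptic set. By Fourier inversion, $\theta_n$ is stably invariant. Its extension by zero is a stable distribution supported on $\fg_{0+}$, whose family has cuspidal part $n$ by Lemma \ref{l:cusp}(1). Lemmas \ref{l:homog} and \ref{l:types}(2) show that $n$ is stable. By Lemma \ref{l:types}(3), so is $m^0$.
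\end{proof}

\subsection{An upper bound}

\begin{prop}\label{p:upper}
Let $\bfG$ be exceptional. The dimension of $P_{M,w}\CD^\st$ is at most the number of rational blocks $b$ with $M_b$ conjugate to $M$.
\end{prop}

\begin{proof}
If $M=G$, this number bounds the dimension of $P_{M,w}\CD$ itself. So assume $M\ne G$. By Table \ref{tab:blocks}, the blocks in question are all rational or all non-rational. In the second case $P_{M,w}=0$, so assume they are rational. Let $N$ be their number. It is also the number of pairs $(J,\iota)$ for $M$ itself in which $J$ is a vertex.

Let $m$ be stable of type $(M,w)$. Let $L\supset M$ be the Levi subgroup in which $(M,w)$ is elliptic. By Lemma \ref{l:decomp}, $m=\Ind_Ln$ for a $W(L)$-invariant cuspidal family $n$, which depends linearly on $m$. The types of $L$ occurring in $n$ are $W(L)$-conjugate to $(M,w)$. So $n$ is determined by its component of type $(M,w)$ for $L$. By \eqref{e:vandijk} and Lemma \ref{l:cusp}(2), the function $\theta_{\hat n}$ is stably invariant on the elliptic elements of $\fl_0$. We now work in the adjoint quotient of $L$, which we again call $L$.

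Let $z$ be the image of a generic point of $\fz_w$ in the space $\fc(\FF_q)$ for $L$. Lift that point to $\fl_0$ without changing its stabilizer. We obtain a stable class of semisimple elements $Z\in\fl_0$, whose centralizers $L_Z$ are unramified forms of $M$ with anisotropic centre. At each vertex $v$, every semisimple element over $z$ lifts to some such $Z\in\fl_{v,0}$, by Hensel's lemma.

For such a $Z$, consider the functions $y\mapsto\hat n_v(Z+y)$ on the nilpotent elements of the finite Lie algebras of $L_Z$. Since $z$ is generic, the character formula for Deligne--Lusztig induction shows that they are combinations of characteristic functions of cuspidal local systems. They vanish unless $v$ is a vertex of the building of $L_Z$ that remains a vertex over the maximal unramified extension. After multiplication by positive constants they form a cuspidal family $n^Z$ for $L_Z$. Such a family is determined by its values on an alcove, so $n^Z$ lies in a space of dimension at most $N$.

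Let $Y$ be a topologically nilpotent regular element of the Lie algebra of $L_Z$. If $Z+Y\in\fl_{v,0}$, then $v$ lies in the building of $L_Z$ \cite[Lemma 2.3.3]{KM}. Hence, for elliptic $Y$ and the appropriate choice of the constants,
\[
\theta_{\hat n}(Z+Y)=\theta_{n^Z}(Y).
\]

Suppose that $n^Z=0$ for one $Z$, and let $Z'$ be stably conjugate to $Z$. The group $L_{Z'}$ is an inner form of $L_Z$, and elliptic tori transfer to all inner forms \cite[\S10]{Ko1}. So every regular elliptic element $Z'+Y'$ is stably conjugate to some $Z+Y$. Stable invariance gives $\theta_{n^{Z'}}=0$, and so $n^{Z'}=0$ by Lemma \ref{l:cusp}(1). Therefore $\hat n$ vanishes over $z$, and $K_{1_z}n=0$. The eigenvalue of $K_{1_z}$ on the type $(M,w)$ is nonzero, so $n=0$. Thus $m\mapsto n^Z$ is injective.
\end{proof}

\subsection{The basis}
Let $\bfG$ be exceptional. For a rational block $b$ and $E\in\Irr W(M_b)$, put
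\[
E\cdot\sigma_b=\sum_wE(w)P_{M_b,w}\sigma_b,
\]
where $w$ runs over the conjugacy classes of $W(M_b)$. At a face $c$ of the alcove with $J\subset J_c$, this family is a nonzero multiple of
\begin{equation}\label{e:value}
\sum_{E'\in\Irr W_{b,c}}[E:E']\,X_{b,E'},
\end{equation}
and the multiple does not depend on $E$. At the other faces of the alcove it is zero. Let $\mu_{b,E}$ be the part of degree $d(\OO(b,E))$ of the distribution $E\cdot\sigma_b$.

\begin{theorem}\label{t:basis}
The distribution $\mu_{b,E}$ lies in $\CD^\st(\OO(b,E))$. For $\CO=\mathcal L(c,x)$ contained in $\OO(b,E)$, the coefficient of $\mu_\CO$ in it is
\[
(E\cdot\sigma_b)_c(x)\big/\mu_\CO(x+\fg_{c,0+}).
\]
The $\mu_{b,E}$, for $b$ rational and $E\in\Irr W(M_b)$, form a basis of $\CD^\st$.
\end{theorem}

\begin{proof}
The family $E\cdot\sigma_b$ is stable by Proposition \ref{p:minimal} and Lemma \ref{l:types}(2). So $\mu_{b,E}$ is stable by Lemma \ref{l:homog}. By \eqref{e:value} and Theorem \ref{t:support}(1), $E\cdot\sigma_b$ is supported on elements whose saturation is $\OO(b,E)$ or has smaller dimension. Now \eqref{e:lead} shows that $\mu_{b,E}$ involves only rational orbits in $\OO(b,E)$, with the stated coefficients.

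Fix $\OO$, and suppose that $\sum a_{b,E}\mu_{b,E}=0$, summed over the pairs with $\OO(b,E)=\OO$. Let $\OO'$ be an orbit of $\sG_c$ with saturation $\OO$. Then $\sum a_{b,E}(E\cdot\sigma_b)_c$ vanishes on $\OO'$. Saturation is strictly increasing, so by Theorem \ref{t:support}(1) the only terms of \eqref{e:value} that can be nonzero on $\OO'$ are those with $\OO_{b,E'}=\OO'$. Their restrictions to $\OO'$ are linearly independent. Hence $\sum_Ea_{b,E}[E:E']=0$ for every $b$ and every $(c,E')\in\Lambda_b(\OO)$. By Theorem \ref{t:support}(2), all $a_{b,E}$ vanish.

We have found $\sum_b|\Irr W(M_b)|$ linearly independent elements of $\CD^\st$, the sum being over the rational blocks. Summing Proposition \ref{p:upper} over all types shows that $\dim\CD^\st$ is no larger.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Theorem \ref{t:basis} gives the direct sum decomposition and part (3). It also shows that only special orbits occur. It remains to count the members of each Lusztig family that belong to rational blocks.

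For $\bar A(\OO)=S_1,\dots,S_5$ the family has $1,4,8,21,39$ members. Those with $n_b>2$ are as follows \cite[\S13.9]{Ca}, \cite{L2}:
\begin{itemize}
\item for $S_3$, two with $n_b=3$;
\item for $S_4$, two with $n_b=3$ and two with $n_b=4$;
\item for $S_5$, eight with $n_b\in\{3,6\}$, two with $n_b=4$ and four with $n_b=5$;
\item for an exceptional orbit, where $\bar A(\OO)=S_2$, two with $n_b=4$.
\end{itemize}
If $q\equiv1\pmod{60}$, then $H^1(\sfk,S_n)$ is the set of conjugacy classes of commuting pairs in $S_n$, which has $1,4,8,21,39$ elements. For general $q$, the only change in the count of \'etale algebras comes from the totally ramified fields of degree $e=3,4,5$, of which there are $\gcd(e,q-1)$. So $q\not\equiv1\pmod3$ removes $2,2,8$ algebras for $n=3,4,5$. Likewise $q\equiv 3\pmod4$ removes $2$ for $n=4,5$, and $q\not\equiv1\pmod5$ removes $4$ for $n=5$. This agrees with the list, except for its last entry, which gives the exception in (2).
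\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:char} and \ref{c:single}]
If $\Theta$ is stable, then $\sum c_\CO(\Theta)\hat\mu_\CO$ is stably invariant near $0$, hence everywhere by homogeneity. By (W1), $\sum c_\CO(\Theta)\mu_\CO\in\CD^\st$. The space $\CD^\st$ is the tensor product of the corresponding spaces for the simple factors. For exceptional factors we use Theorem \ref{t:main}(1). For types $B$, $C$, $D$ the same statement is \cite[Th\'eor\`eme IX.15]{W2}. In type $A$ each geometric orbit is a single orbit of the adjoint group, and its orbital integral is parabolically induced from $\delta_0$, hence stable. This proves Corollary \ref{c:char}.

The orbits $F_4(a_3)$ and $E_8(a_7)$ are distinguished, with component groups $S_4$ and $S_5$ equal to their canonical quotients. Since $H^1(\sfk,\bfG)$ is trivial, such an orbit contains $|H^1(\sfk,\bar A(\OO))|$ rational orbits. This is the dimension of $\CD^\st(\OO)$.
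\end{proof}

\section{Proof of the support theorem}\label{s:support}

Theorem \ref{t:support} does not depend on $q$, so we may prove it over any convenient finite field. In this section $\bfG$ is an exceptional adjoint group over $\bar\FF_q$, and $F$ is a sufficiently divisible power of the split Frobenius. All blocks are then rational. We identify nilpotent and unipotent elements by a Springer isomorphism. Let $\chi_{b,E}$ be the characteristic function of $A(b,E)$. We use Lusztig's theorem \cite[Theorem 10.7]{L3}:
\begin{itemize}
\item[(L)] If $\chi_{b,E}(sv)\neq0$, where $sv$ is a Jordan decomposition, then the class of $v$ is $\OO(b,E)$ or has smaller dimension.
\end{itemize}

\subsection{Restriction to centralizers}

\begin{lemma}\label{l:restrict}
Let $b=(J,\iota)$. Let $y$ be a point of the face $c$ such that $s_y$ is fixed by $F$. If $J\not\subset J_c$, then $\chi_{b,E}(s_yv)=0$ for all unipotent $v\in\sG_c^F$. If $J\subset J_c$, then for suitable normalizations of the $\chi_{b,E}$ we have
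\[
\chi_{b,E}(s_yv)=a\sum_{E'\in\Irr W_{b,c}}[E:E']\,X_{b,E'}(v),
\]
where $a\neq0$ does not depend on $E$.
\end{lemma}

\begin{proof}
Put $M=M_b$. If $M=\bfG$, this is the definition of the cuspidal sheaf attached to $b$. In general, by \cite[10.4]{L2} we can write
\[
\chi_{b,E}=|W(M)|^{-1}\sum_{w\in W(M)}E(w)\chi_w .
\]
Here $\chi_w$ is, up to sign, the characteristic function of the complex induced from the cuspidal sheaf on the twist $M_w$ of $M$.

Lusztig's character formula \cite[Theorem 8.5]{L2} writes $v\mapsto\chi_w(s_yv)$ as a sum of generalized Green functions of $\sG_c$. They are attached to the Levi subgroups $xM_wx^{-1}\cap\sG_c$, where $x$ is such that $x^{-1}s_yx$ is the semisimple part of an element in the support of the cuspidal sheaf. Such a Levi subgroup has the same connected centre as $xM_wx^{-1}$, so its Green function has type $(M,w)$.

For $M\ne\bfG$ the set $J$ is determined by $M$ (Section \ref{ss:blocks}). So these Levi subgroups are geometrically conjugate to $\sG_J$ in $\sG_c$, and there are none unless $J\subset J_c$. The cuspidal sheaf is invariant under the normalizer of $M$ and under translation by its connected centre. So the local system that appears is always $\iota$. For $w=1$ there is a single class of such Levi subgroups, and $\chi_1(s_y\,\cdot)$ is a nonzero multiple of $Q_{b,1}$.

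It follows that $\chi_{b,E}(s_y\,\cdot)$ is obtained from $\chi_{b,1}(s_y\,\cdot)$ by multiplying the component of type $(M,w)$ by $E(w)$. It therefore suffices to treat the trivial character $E=1$. The function $\chi_{b,1}(s_y\,\cdot)$ lies in the block $b$. It is nonzero when $J\subset J_c$, because its component of type $(M,1)$ is nonzero. The unipotent support of $A(b,1)$ is $\OO_b$, and for $E'\ne1$ the saturation of $\OO_{b,E'}$ is strictly larger than $\OO_b$. By (L), $\chi_{b,1}(s_y\,\cdot)$ is a multiple of $X_{b,1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:support}(1)]
Suppose that $[E:E']\neq0$. Choose a constituent $E''$ of $E|_{W_{b,c}}$ with $\OO_{b,E''}\ge\OO_{b,E'}$ and with $\OO_{b,E''}$ maximal. By Lemma \ref{l:restrict}, $\chi_{b,E}(s_y\,\cdot)$ is nonzero somewhere on $\OO_{b,E''}$. Now apply (L), and use that saturation is strictly increasing.
\end{proof}

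\subsection{Kawanaka characters}
For a special class $\OO$, Brunat, Dudas and Taylor \cite{BDT} construct \emph{Kawanaka characters} of $\bfG^F$. Each is induced from the product of a $p$-group and a group of semisimple elements. The latter group centralizes an element of $\OO^F$, and its order is bounded independently of $F$. We need two of their results.

The first is their character formula. A Kawanaka character is supported on elements whose semisimple part $s$ is conjugate into this bounded group. As a function of the unipotent part, it is a combination of generalized Gelfand--Graev characters $\Gamma_u$ of $Z_\bfG(s)^\circ$ with $u\in\OO$.

The second is \cite[Theorem B]{BDT}. A Kawanaka character contains at most one unipotent character with wave front set $\OO$, and every such unipotent character occurs in some Kawanaka character.

\begin{lemma}\label{l:detect}
Let $f$ be a nonzero linear combination of the $\chi_{b,E}$ with $\OO(b,E)=\OO$. Then $f(sv)\ne0$ for some Jordan decomposition with $v\in\OO$, where the order of $s$ is bounded independently of $F$.
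\end{lemma}

\begin{proof}
By Shoji's theorem \cite{Sh}, $f$ is a combination of the unipotent characters with unipotent support $\OO$. Its Alvis--Curtis dual $f^*$ is a combination of those with wave front set $\OO$ \cite[\S11]{L3}. So $f^*$ pairs nontrivially with some Kawanaka character. Hence $f^*(s\,\cdot)$ pairs nontrivially with some $\Gamma_u$, where $s$ has bounded order and $u\in\OO$.

Alvis--Curtis duality commutes up to sign with passage to $Z_\bfG(s)^\circ$. So $f(s\,\cdot)$ pairs nontrivially with the dual of $\Gamma_u$. That dual is supported on the classes whose closure contains $u$ \cite[\S\S6, 8]{L3}. Thus $f(sv)\ne0$ for some $v$ whose class in $\bfG$ is at least $\OO$. By (L), $v\in\OO$.
\end{proof}

\subsection{Proof of independence}
Write $\mathbf v(E)=([E:E'])_{(c,E')\in\Lambda_b(\OO)}$, where $\OO=\OO(b,E)$.

\subsubsection*{Types $G_2$, $F_4$ and $E_8$}
Suppose that $\sum a_E\mathbf v(E)=0$, and put $f=\sum a_E\chi_{b,E}$. By Lemma \ref{l:restrict} and Theorem \ref{t:support}(1), $f(s_yv)=0$ whenever $s_y$ is fixed by $F$ and $v\in\OO$. In these types the centralizers of semisimple elements are connected. Since $F$ is sufficiently divisible, every semisimple element of $\bfG^F$ of bounded order is $\bfG^F$-conjugate to such an $s_y$. By Lemma \ref{l:detect}, $f=0$. So all $a_E$ vanish.

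\subsubsection*{Types $E_6$ and $E_7$}
Here centralizers can be disconnected, and the element $s$ in Lemma \ref{l:detect} need only be geometrically conjugate to some $s_y$. We first show that each $\mathbf v(E)$ is nonzero. By Lemma \ref{l:detect}, $A(b,E)$ has a nonzero stalk at some $s_yv$ with $v\in\OO$. Its stalks lie in degrees of one parity \cite[\S24]{L2}. So after replacing $F$ by a suitable power we have $\chi_{b,E}(s_yv)\neq0$. Lemma \ref{l:restrict} and Theorem \ref{t:support}(1) then give $\mathbf v(E)\neq0$.

In $E_6$ and $E_7$, a Lusztig family has at most one member in each non-principal block \cite[\S13.9]{Ca}. So it remains to treat the principal block. There our labelling is the usual Springer correspondence tensored with the sign character.

Consider the coordinates of $\mathbf v(E)$ at a hyperspecial vertex. They form a standard basis vector if $E\otimes\mathrm{sgn}$ is a Springer representation of $\OO$, and they vanish otherwise. So we need only prove independence for the remaining members of the family. By \cite[\S\S13.2, 13.3]{Ca} there is at most one of these, except in the three cases with $\bar A(\OO)=S_3$. In those cases there are two, $E_1$ and $E_2$:
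\[
\begin{array}{c|c|c|c|c}
\bfG&\OO&E_1&E_2&J_c\\ \hline
E_6&D_4(a_1)&\phi_{60,8}&\phi_{10,9}&3A_2\\
E_7&D_4(a_1)&\phi_{280,8}&\phi_{70,9}&3A_2\\
E_7&E_7(a_5)&\phi_{280,17}&\phi_{70,18}&A_5+A_2
\end{array}
\]
In each row the regular orbit of $\sG_c$ has saturation $\OO$, so $(c,\mathrm{sgn})\in\Lambda_b(\OO)$. The representation $E_2$ is the Macdonald representation attached to $J_c$, so $[E_2:\mathrm{sgn}]=1$. The lowest harmonic degree of $E_1$ is less than the number of positive roots of $\sG_c$, so $[E_1:\mathrm{sgn}]=0$. Since $\mathbf v(E_1)\neq0$, the two vectors are linearly independent. This proves Theorem \ref{t:support}(2). \qed

\end{document}
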